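\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\begin{center}
{\large\bf Exact Laws and Controlled Formulas for the Dynamics\\
of Information Entropies in Nonextensive Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Tsallis entropy and the generalized Fisher information of the linear Langevin model with additive and multiplicative noise are studied for arbitrary bounded inputs, without assuming a form for the distribution. For every entropic index $1<q<3$, the entropy of a single unit is proved to increase strictly with the input amplitude, whatever the waveform. Its relaxation rate after a pulse is determined exactly and changes form at $q=7/5$. The $q$-moment approximation violates both laws. For $N$ units with spatially correlated noise, the entropy and the Fisher information matrix are expanded to every order in $q-1$, with errors uniform in time and waveform. For one unit this gives closed formulas which are exact for constant inputs and have errors of order $(q-1)^2$ otherwise. The entropy errors of the earlier moment methods are of order $q-1$.
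\end{abstract}

\section{Introduction}

Two measures of information are commonly attached to a distribution $p(x,t)$ in nonextensive statistics. One is the Tsallis entropy \cite{Ts} of order $r$, which we use together with its R\'enyi form,
\begin{equation}
S_r=\frac{1-\int p^r dx}{r-1},\qquad R_r=\frac{\ln[1-(r-1)S_r]}{1-r}.
\end{equation}
Both reduce to the Shannon entropy at $r=1$. The other is the generalized Fisher information
\begin{equation}
g_{\theta\theta'}=q\,E\left[(\partial_\theta\ln p)(\partial_{\theta'}\ln p)\right],
\end{equation}
where $q$ is the entropic index of the system, $E$ is the average over $p$, and $\theta,\theta'$ are parameters. For a rigid shift of $x$ it is written $g_{xx}$.

Hasegawa \cite{H1} (called I below) gave analytic expressions for $S_q(t)$ and the Fisher information of a driven Langevin model with additive and multiplicative noise. They rest on the $q$-moment method \cite{H0}, in which $p(x,t)$ is assumed to keep its stationary Pearson type IV form. A later version uses ordinary moments and requires $q<5/3$ \cite{H2}. Both were compared with numerical solutions for selected inputs, but neither has an error estimate. The analytic treatment of $N\ge2$ units with spatially correlated noise was left open in I. A recent study of the Pearson IV diffusion \cite{Bel} concerns processes which are stationary after standardization.

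Our purpose is to remove the assumption on the form of $p(x,t)$. We obtain three results.
\begin{enumerate}
\item The entropy increases strictly with the input amplitude, for every waveform and noise strength. This follows from an exact identity.
\item The exponential rate at which the entropy relaxes after any pulse is found for all $1<q<3$.
\item The entropy and the Fisher matrix of $N$ correlated units are obtained to any prescribed order in $q-1$, uniformly in time.
\end{enumerate}

Section 2 gives the model and an exact representation of its distribution. The results are presented in Section 3. In Section 4 they are evaluated analytically for constant, pulse and sinusoidal inputs and compared with the moment methods. Section 5 discusses related work and limitations. Technical proofs are in the Appendices.

\section{Adopted model and method}

\subsection{The Fokker-Planck equation}

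We consider the Stratonovich equations
\begin{equation}
\frac{dx_i}{dt}=-\lambda x_i+x_i\eta_i(t)+\xi_i(t)+I_i(t),\qquad i=1,\dots,N.
\label{model}
\end{equation}
The Gaussian white noises $\eta$ and $\xi$ are independent of each other, have zero mean, and satisfy
\begin{equation}
\langle\eta_i(t)\eta_j(t')\rangle=\alpha^2C^M_{ij}\delta(t-t'),\qquad
\langle\xi_i(t)\xi_j(t')\rangle=\beta^2C^A_{ij}\delta(t-t').
\end{equation}
Here $\lambda,\alpha,\beta>0$. The correlation matrices $C^M$ and $C^A$ have unit diagonals, and $C^A$ is invertible. The input is $I_i(t)=Ah_i(t)$, with amplitude $A\ge0$ and any measurable waveform $|h_i|\le1$. The Fokker-Planck equation (FPE) is
\begin{equation}
\partial_tp=\sum_i\partial_i[(\lambda x_i-I_i)p]
+\frac12\sum_{i,j}\left\{\beta^2C^A_{ij}\partial_i\partial_jp
+\alpha^2C^M_{ij}\partial_i[x_i\partial_j(x_jp)]\right\}.
\end{equation}
The linear model of I is the case $N=1$.

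\subsection{Stationary distribution}

For $N=1$ and constant $I$, the stationary distribution is \cite{H1}
\begin{equation}
p(x)=\frac{e^{2c\tan^{-1}(ax)}}{Z(b,c)(1+a^2x^2)^b},\qquad
Z(b,c)=\frac{\sqrt\pi\,\Gamma(b)\Gamma(b-\frac12)}{a|\Gamma(b+ic)|^2},
\end{equation}
with
\begin{equation}
a=\frac\alpha\beta,\qquad b=\frac1{q-1}=\frac{\lambda}{\alpha^2}+\frac12,\qquad c=\frac I{\alpha\beta}.
\end{equation}
We use this definition of $q\in(1,3)$ for every $N$. The stationary values derived in I can be written
\begin{equation}
R^{\rm st}(c)=b\ln\frac{Z(b,c)^q}{Z(b+1,qc)},\qquad
g^{\rm st}(c)=\frac{qa^2b(b+1)(2b-1)}{(b+1)^2+c^2},
\label{stat}
\end{equation}
for $R_q$ and $g_{xx}$. A superscript 0 on $p$, $S$, $R$ or $g$ denotes the undriven state.

\subsection{Dynamical distribution}

We start the system in the infinite past. If $h$ vanishes before some time, this is the stationary initial condition used in I. Put
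\[
Y_i(s)=-\lambda s+\int_{t-s}^t\eta_i\,dt'=-\lambda s+\alpha B_i(s),
\]
so that each $B_i$ is a standard Brownian motion. Equation (\ref{model}) gives
\[
x_i(t)=\int_0^\infty e^{Y_i(s)}[I_i(t-s)+\xi_i(t-s)]\,ds,
\]
which is Gaussian when $\eta$ is fixed. Let $\Nn(x;v)$ be the centered Gaussian density with covariance $v$. Then, exactly,
\begin{gather}
p(x,t)=\langle\Nn(x-Am;v)\rangle,\label{mix}\\
m_i=\int_0^\infty h_i(t-s)e^{Y_i(s)}ds,\qquad
v_{ij}=\beta^2C^A_{ij}\int_0^\infty e^{Y_i(s)+Y_j(s)}ds.
\end{gather}
Such representations are known for constant input \cite{ADY}. Appendix A proves two properties:
\begin{itemize}
\item[(P1)] $1/v_{ii}$ and $|m_i|/\sqrt{v_{ii}}$ have finite moments of all orders.
\item[(P2)] $m_i$ is not a constant, unless $h_i=0$ almost everywhere before $t$.
\end{itemize}

When they exist, the mean $\mu$, covariance $V$ and third cumulant $\kappa$ follow from It\^o's formula. They are the bounded solutions of
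\begin{align}
\dot\mu_i&=-\lambda'\mu_i+I_i,\qquad \lambda'=\lambda-\alpha^2/2,\label{m1}\\
\dot V_{ij}&=-2\lambda'V_{ij}+\alpha^2C^M_{ij}(V_{ij}+\mu_i\mu_j)+\beta^2C^A_{ij},\label{m2}\\
\dot\kappa_{ijk}&=-3\lambda'\kappa_{ijk}
+\alpha^2\sum_{\rm cyc}C^M_{ij}(\kappa_{ijk}+\mu_iV_{jk}+\mu_jV_{ik}),\label{m3}
\end{align}
where the sum runs over cyclic permutations of $i,j,k$. Higher moments continue this triangular hierarchy, so no closure is needed. Equations for the first two moments appear in Refs.~\cite{H2,H3}.

\section{Information entropies}

\subsection{Tsallis entropy}

\noindent{\it (a) Amplitude dependence}

\medskip\noindent{\bf Result 1.} {\it Suppose that $h$ is not almost everywhere zero before time $t$. Then $S_r(t)$ is strictly increasing in $A\ge0$ in each of the following cases:

(i) $r>0$ is arbitrary, and either $N=1$, or $C^A$ is the unit matrix, or all elements of $C^M$ equal 1;

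(ii) $r\ge2$ is an integer, and $C^A$ and $C^M$ are arbitrary.

\noindent For $r\le1$, the comparison is between amplitudes at which $S_r$ is finite.}

\medskip
To prove this, write $p_A$ for Eq.~(\ref{mix}) and let $T_A(\rho)=\int(p_A-\rho)_+dx$ be the probability lying above the level $\rho>0$. For $z\ge0$,
\begin{align*}
z^r&=r(r-1)\textstyle\int_0^\infty(z-\rho)_+\,\rho^{r-2}d\rho&&(r>1),\\
z^r&=r(1-r)\textstyle\int_0^\infty\min(z,\rho)\,\rho^{r-2}d\rho&&(r<1),\\
z-z\ln z&=\textstyle\int_0^\infty[\min(z,\rho)-z1_{\rho>1}]\,d\rho/\rho.
\end{align*}
Since $\min(z,\rho)=z-(z-\rho)_+$, we have in all cases
\begin{equation}
S_r(A_2)-S_r(A_1)=r\int_0^\infty\rho^{r-2}[T_{A_1}(\rho)-T_{A_2}(\rho)]\,d\rho.
\label{layer}
\end{equation}

First let $N=1$. By (P1), $p_A$ is continuous and vanishes at infinity, and $\int|\partial_Ap_A|dx\le\langle|m|/\sqrt v\rangle<\infty$. Hence $T_A$ is absolutely continuous in $A$, with derivative $\int_{p_A>\rho}\partial_Ap_A\,dx$ almost everywhere.

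The set $\{p_A>\rho\}$ is a countable union of disjoint open intervals $J$, with centers $x_J$ and half-lengths $\ell_J$. Put $d=Am-x_J$. Because $A\partial_Ap_A=-\partial_x\langle Am\,\Nn(x-Am;v)\rangle$,
\begin{equation}
\int_JA\,\partial_Ap_A\,dx=-\langle Am\,[\Nn(\ell_J-d;v)-\Nn(\ell_J+d;v)]\rangle.
\end{equation}
The square bracket has zero average, since $p_A=\rho$ at both ends of $J$. We may therefore replace the factor $Am$ by $d$. This yields the identity
\begin{gather}
T_{A_1}(\rho)-T_{A_2}(\rho)=\int_{A_1}^{A_2}\frac{dA}{A}\sum_J\langle K(Am-x_J,\ell_J,v)\rangle,
\label{ident}\\
K(d,\ell,v)=\frac{2d\sinh(d\ell/v)}{\sqrt{2\pi v}}\,e^{-(d^2+\ell^2)/2v}.
\end{gather}
The kernel $K$ is positive for $d\ne0$, so every average in Eq.~(\ref{ident}) is positive by (P2). The sum is nonempty whenever $\rho<\max p_A$. Equation (\ref{layer}) now proves the case $N=1$.

If $C^A$ is the unit matrix, $v$ is diagonal. Give each unit its own amplitude $A_i$ and fix all coordinates except $x_i$. The derivation of Eq.~(\ref{ident}) applies in $x_i$, with the positive weight $\prod_{j\ne i}\Nn(x_j-A_jm_j;v_{jj})$ included in the average. This weight integrates to 1, so the required integrability holds for almost all values of the fixed coordinates. Integrating over them and raising the $A_i$ one at a time gives the claim.

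If all $C^M_{ij}=1$, then $v=v_{11}C^A$. The map $x\to(C^A)^{-1/2}x$ reduces this case to the preceding one.

For (ii), take $r$ independent copies $(m^{(n)},v^{(n)})$. Gaussian integration gives $\int p_A^r\,dx=\langle De^{-A^2Q}\rangle$, where $D>0$ does not depend on $A$ and
\[
Q=\frac12\min_x\sum_{n=1}^r(x-m^{(n)})^T(v^{(n)})^{-1}(x-m^{(n)}).
\]
By (P2), $Q>0$ with positive probability. This completes the proof.

\medskip\noindent{\it (b) Relaxation}

\medskip\noindent{\bf Result 2.} {\it Let $N=1$. Suppose that the input vanishes for $t>0$ but not almost everywhere for $t<0$. For every $r>1$, and in particular for $r=q$,}
\begin{equation}
\lim_{t\to\infty}\frac{-\ln[S_r(t)-S_r^0]}{t}=\Lambda=
\begin{cases}
2(\lambda-\alpha^2),&1<q\le7/5,\\
\lambda^2/(2\alpha^2),&7/5\le q<3.
\end{cases}
\label{rate}
\end{equation}

The proof is in Appendix B. The two values are the second nonzero eigenvalue and the edge of the continuous spectrum of the undriven FPE \cite{Wong}. The positivity in Eq.~(\ref{ident}) shows that no choice of pulse can cancel the slow contribution.

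\medskip\noindent{\it (c) Weak-noise expansion}

\medskip
Put $\alpha=\ep\hat\alpha$ and $\beta=\ep\hat\beta$. Let $\lambda,\hat\alpha,\hat\beta>0$ and $A\ge0$ range over a compact set, so that $q-1$ is of order $\ep^2$. The parameters $\theta,\theta'$ may be any of $\lambda,\hat\alpha,\hat\beta,A$ or the components of a rigid shift of $x$. The parameters $a,b,c$ used in I are coordinates of the assumed distribution; in a stationary state they are functions of these model parameters.

\medskip\noindent{\bf Result 3.} {\it For any $N$, $C^M$, $C^A$ and $n\ge0$, as $\ep\to0$,}
\begin{align}
R_r(t)&=N\ln\ep+\sum_{j=0}^n\ep^{2j}R_r^{(j)}(t)+O(\ep^{2n+2}),\label{allR}\\
\ep^2g_{\theta\theta'}(t)/q&=\sum_{j=0}^n\ep^{2j}G_{\theta\theta'}^{(j)}(t)+O(\ep^{2n+2}).\label{allG}
\end{align}
{\it The errors are uniform in $t$, in the waveform, in the parameters and in $1\le r\le2$. The coefficients are bounded. Each is an elementary function of finitely many $\ep$-Taylor coefficients of the moments and of their parameter derivatives.}

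\medskip
Appendix C proves this and constructs the coefficients. In the lowest orders,
\begin{equation}
R_r=\frac12\ln\det(2\pi V)+\frac{N\ln r}{2(r-1)}-\frac{\gamma^2}{12}+O\big(\ep^4+(r-1)\ep^2\big).
\label{Rlow}
\end{equation}
Here $\gamma^2=\sum\gamma_{ijk}^2$, and $\gamma_{ijk}$ is the third cumulant of $V^{-1/2}x$. For $r=q$ the error is $O(\ep^4)$. The same error order holds for $S_q$, because $dS_q/dR_q=e^{-(q-1)R_q}\to1$.

\subsection{Generalized Fisher information}

The first two orders of Eq.~(\ref{allG}) are given by (Appendix C)
\begin{gather}
\frac{g_{\theta\theta'}}q=(\partial_\theta\mu)^TV^{-1}\partial_{\theta'}\mu
+\frac12{\rm tr}\left(V^{-1}U_\theta V^{-1}U_{\theta'}\right)+O(\ep^2),\label{Glow}\\
(U_\theta)_{ij}=\partial_\theta V_{ij}-\sum_k\kappa_{ijk}(V^{-1}\partial_\theta\mu)_k.
\end{gather}
The first term is $O(\ep^{-2})$ and the second is $O(1)$. For $N=1$ and the shift parameter,
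\begin{equation}
g_{xx}=\frac qV\left[1+\frac{\gamma^2}{2}+O(\ep^4)\right].
\label{gxx}
\end{equation}
There is also a bound valid for all $q$ and all inputs. For $N=1$, convexity of the Fisher information and Appendix A give $g_{xx}(t)\le q\langle1/v\rangle=2q\lambda/\beta^2=q\,g_{xx}^0$.

\subsection{Closed formulas for a single unit}

From now on we normalize $\ep^2=\alpha^2/\lambda$. Define the filters
\[
\F_k[f](t)=k\lambda\int_0^\infty e^{-k\lambda s}f(t-s)\,ds
\]
and the functions
\begin{equation}
\begin{aligned}
u&=\F_1[aI/\lambda],& w&=\F_2[u^2],\\
\chi&=\F_3[u(1+w)],& w_1&=\F_2\big[u\F_1[u]-u^2+w\big].
\end{aligned}
\end{equation}
Expanding Eqs.~(\ref{m1})--(\ref{m3}) gives $a\mu=u+\frac12\ep^2\F_1[u]+O(\ep^4)$ and
\begin{equation}
V=\frac{\beta^2[1+w+\ep^2w_1+O(\ep^4)]}{2(\lambda-\alpha^2)},\qquad
\gamma^2=\frac{8\ep^2\chi^2}{(1+w)^3}+O(\ep^4).
\end{equation}
Equations (\ref{Rlow}) and (\ref{gxx}) become
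\begin{align}
R_q-R_q^0&=\frac12\ln(1+w)+\ep^2X+O(\ep^4),\label{RX}\\
X&=\frac{w_1}{2(1+w)}-\frac{2\chi^2}{3(1+w)^3},\label{X}\\
\ln\frac{g_{xx}}{g_{xx}^0}&=-\ln(1+w)+\ep^2\left[\frac{4\chi^2}{(1+w)^3}-\frac{w_1}{1+w}\right]+O(\ep^4).\label{gX}
\end{align}
These also hold for the constant input with $c=\sqrt{w(t)}/\ep^2$, for which Eq.~(\ref{stat}) is exact. Subtracting the two cases, we obtain
\begin{align}
R_q(t)&=R^{\rm st}\!\left(\sqrt w/\ep^2\right)+\ep^2\left(\frac{d_1}2-\frac{2d_2}3\right)+O(\ep^4),\label{Rfin}\\
\ln g_{xx}(t)&=\ln g^{\rm st}\!\left(\sqrt w/\ep^2\right)+\ep^2(4d_2-d_1)+O(\ep^4),\label{gfin}
\end{align}
where
\begin{equation}
d_1=\frac{w_1-w}{1+w},\qquad d_2=\frac{\chi^2}{(1+w)^3}-\frac w{1+w}.
\end{equation}
These formulas are defined for every $1<q<3$ and every bounded input. For constant inputs $d_1=d_2=0$ and the remainders vanish, so they are exact.

\section{Model calculations}

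All calculations in this section are analytic.

\subsection{Stationary properties}

Take $h_i=1$, and $C^M_{ij}=c_M$, $C^A_{ij}=c_A$ for $i\ne j$. Then $\mu_i=\mu=A/\lambda'$, and
\begin{equation}
V_{ij}=\frac{\alpha^2C^M_{ij}\mu^2+\beta^2C^A_{ij}}{2\lambda'-\alpha^2C^M_{ij}},\qquad
\kappa_{ijk}=\frac{\alpha^2\mu\sum_{\rm cyc}C^M_{ij}(V_{jk}+V_{ik})}{3\lambda'-\alpha^2\sum_{\rm cyc}C^M_{ij}}.
\end{equation}
Equations (\ref{Rlow}) and (\ref{Glow}) then give the entropy and Fisher matrix of the correlated system in closed form. To leading order, the correlations change $R_q$ by
\begin{equation}
\frac12\ln\left\{(1-c_e)^{N-1}[1+(N-1)c_e]\right\},\qquad c_e=\frac{c_A+u^2c_M}{1+u^2}.
\end{equation}
The two correlations therefore compensate at this order when $c_A=-u^2c_M$.

As a check, for $N=1$ Eq.~(\ref{Glow}) gives
\[
g_{cc}=\alpha^2\beta^2g_{AA}=q\,{\rm Re}\left[\frac2{b+ic}+\frac1{(b+ic)^2}\right]+O(\ep^6).
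\]
This agrees with the exact value $2q\,{\rm Re}\,\psi'(b+ic)$ of I, where $\psi'$ is the trigamma function.

\subsection{Dynamical properties}

Let $N=1$. In our notation, the $q$-moment method keeps $b$ fixed and sets
\begin{equation}
a(t)=\frac a{\sqrt{1+w-u^2}},\qquad c(t)=\frac{(b-\frac12)u}{\sqrt{1+w-u^2}}.
\label{qmom}
\end{equation}
The method of Ref.~\cite{H2} keeps $a$ fixed and chooses $b(t)$ and $c(t)$ to reproduce $\mu$ and $V$. Each trial distribution is a stationary one for other parameter values, so Eq.~(\ref{Rlow}) applies to it. The two methods give Eq.~(\ref{RX}) with $X$ replaced, respectively, by
\begin{equation}
X_{\rm I}=-\frac{u^2}{6(1+w)},\qquad
X_{\rm II}=\frac{w_1}{2(1+w)}-\frac{2u^2(1+w)}{3(1+u^2)^2}.
\end{equation}
The first requires $1+w-u^2$ to stay positive and away from zero. Both agree with Eq.~(\ref{X}) for constant inputs, but not in general.

\medskip\noindent{\it (a) Pulse input}

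\medskip
Switch on a rectangular pulse of height $A$ at $t=0$. Initially $u\simeq aAt$, $\chi=O(t^2)$ and $w,w_1=O(t^3)$. Thus $X=O(t^3)$, whereas $X_{\rm I}\simeq-u^2/6$ and $X_{\rm II}\simeq-2u^2/3$. Both moment methods therefore have an error of order $q-1$.

For the $q$-moment method the error is qualitative at every $q$. Equation (\ref{stat}) gives
\[
R^{\rm st}(c)-R^{\rm st}(0)=s_2c^2+O(c^4),\qquad s_2=q\left[\frac qb-\psi'(b)\right].
\]
Equation (\ref{qmom}) then predicts
\begin{equation}
R_q-R_q^0=\left[(b-\tfrac12)^2s_2-\tfrac12\right]u^2+O(t^3).
\end{equation}
Since $\psi'(b)>1/b+1/(2b^2)$, we have $s_2<(b+1)/(2b^3)$. Also $(b-\frac12)^2(b+1)<b^3$ for $b>\frac12$. The bracket is therefore negative, and the method predicts an initial fall of the entropy. Result 1 shows that this fall never occurs.

During the pulse,
\[
u^2-w=2(aA/\lambda)^2e^{-2\lambda t}(e^{\lambda t}-1-\lambda t).
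\]
If $aA/\lambda\ge2.3$, this exceeds 1 at $\lambda t=1$. Equation (\ref{qmom}) is then undefined, while Eqs.~(\ref{Rfin}) and (\ref{gfin}) remain defined.

After the pulse, Eq.~(\ref{qmom}) gives an excess entropy $O(te^{-2\lambda t})$. The true rate $\Lambda$ is always smaller than $2\lambda$. For the parameters of I, $\lambda=1$ and $\alpha=0.5$, it is 1.5 rather than 2. As $q\to3$, $\Lambda/2\lambda\to0$.

\medskip\noindent{\it (b) Sinusoidal input}

\medskip
Let $I=A\sin\omega t$ for all $t$, and put $\Omega=\omega/\lambda$ and $U^2=a^2A^2/(\lambda^2+\omega^2)$. The period averages of $w$, $w_1$ and $\chi^2$ are
\[
\frac{U^2}2,\qquad \frac{U^2}{2(1+\Omega^2)},\qquad \frac{9U^2}{2(9+\Omega^2)}+O(U^4).
\]
Up to $O(U^4+\ep^4)$, the period averages of Eqs.~(\ref{RX}) and (\ref{gX}) are therefore
\begin{align}
\overline{R_q-R_q^0}&=\frac{U^2}4\left[1-\ep^2\frac{3+11\Omega^2}{(1+\Omega^2)(9+\Omega^2)}\right],\\
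\overline{\ln(g_{xx}/g_{xx}^0)}&=-\frac{U^2}2\left[1-\ep^2\frac{27+35\Omega^2}{(1+\Omega^2)(9+\Omega^2)}\right].
\end{align}
For the entropy, the $q$-moment method gives the bracket $1-\ep^2/3$ at every frequency. It misses the frequency dependence of the nonextensive correction.

\section{Discussion and conclusion}

The closest general result to Result 1 is the entropic Kneser-Poulsen theorem of Aishwarya and Li \cite{AL}. It treats arbitrary contractions of a signal observed in independent Gaussian noise of fixed variance. In Eq.~(\ref{mix}) the variance is random and depends on the center, so that theorem does not apply. The mechanism behind Eq.~(\ref{ident}) is that of Anderson's inequality \cite{An} and of the sliding of intervals in Steiner symmetrization \cite{BLL}.

Expansions of weak-noise densities go back at least to Watanabe \cite{Wa}, and bounds on the Fisher distance to a Gaussian for weak noise are given in Ref.~\cite{DH}. Appendix C follows the division into a central region and a tail used for sums of independent variables \cite{BCG,BM}, where the terms $\gamma^2/12$ and $\gamma^2/2$ also occur. Projection of the score on polynomials is due to Jarrett \cite{Ja}. What Result 3 adds is control at every order for the driven, correlated model, including the whole Fisher matrix, uniformly over infinite times and all bounded waveforms.

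Some limitations remain. Result 3 is asymptotic: we do not claim convergence, we have not evaluated its constants, and we have made no numerical tests. Result 1 leaves open the noninteger orders and the order $r=1$ when both correlation matrices are general. We have not proved that $g_{xx}(t)\le g_{xx}^0$ for all inputs; our general bound is larger by the factor $q$.

In conclusion, the increase of the entropy under driving, seen in I for particular inputs, is an exact law for all waveforms. The relaxation rate has been determined for all $1<q<3$. The time-dependent entropy and Fisher information are now available with proven error orders, also for the spatially correlated systems left open in I.

\appendix
\section*{Appendix A: Properties of the mixing variables}

We omit the unit index. Dufresne's identity \cite{Du} states that, for $k>0$, $\int_0^\infty e^{kY(s)}ds$ has the law of $2/(k^2\alpha^2G)$, where $G$ is a standard gamma variable of shape $2\lambda/(k\alpha^2)$. Taking $k=2$ shows that $1/v$ has all moments and that $\langle1/v\rangle=2\lambda/\beta^2$. Taking $k=1$ shows that $\langle|m|^\sigma\rangle<\infty$ for $0<\sigma<2\lambda/\alpha^2$.

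Put $v_{(s)}=\beta^2\int_s^{s+1}e^{2Y}\le v$. For $0<\delta<1$,
\[
e^{Y(s)}v^{-1/2}\le e^{\delta Y(s)}\,v^{-\delta/2}\,\big(e^{Y(s)}v_{(s)}^{-1/2}\big)^{1-\delta}.
\]
The last factor has all moments, and its law does not depend on $s$. By H\"older's inequality, the $L^k$ norm of the left side is at most $Ce^{-\delta(\lambda-3k\delta\alpha^2/2)s}$. This is integrable in $s$ for small $\delta$, and Minkowski's inequality proves (P1).

Suppose that $m$ is almost surely constant. By the Cameron-Martin theorem it is unchanged under $B\to B+\tau\phi$, for smooth $\phi$ of compact support in $(0,\infty)$. Differentiating along rational $\tau\to0$ gives $\int h(t-s)e^{Y(s)}\phi(s)ds=0$ almost surely. Using a countable dense family of $\phi$, we find $h=0$ almost everywhere before $t$. This proves (P2).

\section*{Appendix B: The relaxation rate}

We absorb the amplitude into $h$ and set $A=1$. Positive constants independent of $t$ are denoted by $C$ and $C'$. For $t>0$,
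\[
m=e^{Y(t)}m',\qquad v=v_t+e^{2Y(t)}v',\qquad v_t=\beta^2\int_0^te^{2Y(s)}ds.
\]
The pair $(m',v')$ is independent of $Y$ on $[0,t]$ and has the law of $(m,v)$ at time 0. The law of $v$ does not depend on $t$.

\medskip\noindent{\it Upper bound.} Let $\Phi=(p^0)^{r-1}$. Convexity of $z^r$ gives
\[
S_r(t)-S_r^0\le\frac r{r-1}\int\Phi\,(p^0-p)\,dx=\frac r{r-1}\langle\Phi_v(0)-\Phi_v(m)\rangle,
\]
where $\Phi_v$ is the convolution of $\Phi$ with $\Nn(\cdot;v)$. The function $\Phi_v$ is even, and it and its second derivative are bounded uniformly in $v$. Hence, for $0<\sigma\le2$,
\[
S_r(t)-S_r^0\le C\langle\min(1,m^2)\rangle\le C\langle|m'|^\sigma\rangle\,e^{-(\sigma\lambda-\sigma^2\alpha^2/2)t}.
\]
Choose $\sigma=\min(2,\lambda/\alpha^2)$. The moment is finite by Appendix A, and the exponent is $\Lambda$, since $q=7/5$ corresponds to $\lambda=2\alpha^2$.

\medskip\noindent{\it Lower bound.} For amplitudes $0\le A\le1$,
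\[
\sup_x|p_A-p^0|\le\big\langle v^{-1/2}\min(1,|m|v^{-1/2})\big\rangle\to0\qquad(t\to\infty).
\]
Take $\frac12\le A\le1$ and $p^0(2)\le\rho\le p^0(1)$. For large $t$, the interval $J$ containing the origin has $\frac12\le\ell_J\le3$ and $|x_J|\le3$.

On the event $\mathcal E=\{|m|\le1,\ L^{-1}\le v\le L\}$, with $L$ fixed, we then have $K\ge C'(Am-x_J)^2$. All terms in Eqs.~(\ref{layer}) and (\ref{ident}) are nonnegative, so we may keep only these. This gives
\begin{equation}
S_r(t)-S_r^0\ge C'\inf_z\langle(m-z)^21_{\mathcal E}\rangle.
\label{low}
\end{equation}

Fix $0<\zeta<\lambda$ and put $\vartheta=(\lambda-\zeta)/\alpha$ and $\delta=e^{-\zeta t-\alpha\sqrt t}/(3L)$. Since $Y(t)/t\to-\lambda$, the event $\mathcal E_0=\mathcal E\cap\{|m|\le\delta\}$ has probability at least $\frac12$ for large $L$ and $t$.

Next write $Y(s)=-\zeta s+\alpha\tilde B(s)$ on $[0,t]$. By Girsanov's theorem, $\tilde B$ is a Brownian motion under a measure $\tilde P$ with $dP/d\tilde P=e^{-\vartheta\tilde B(t)-\vartheta^2t/2}$. Define
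\[
\mathcal E_1=\{|\tilde B(t)|\le\sqrt t,\ \ L^{-1}\le v_t\le L/2,\ \ L^{-1}\le|m'|\le L,\ \ v'\le L/2\}.
\]
Under $\tilde P$, the laws of $v_t$ for $t\ge1$ are tight in $(0,\infty)$, because the drift $-\zeta$ is negative. Also $m'\ne0$ with positive probability, by (P2). For large fixed $L$ we thus have $\tilde P(\mathcal E_1)\ge C'$, and
\[
P(\mathcal E_1)\ge C'e^{-\vartheta^2t/2-\vartheta\sqrt t}.
\]
For large $t$, $\mathcal E_1\subset\mathcal E\cap\{|m|\ge3\delta\}$. Whatever $z$ is, $|m-z|\ge\delta$ throughout $\mathcal E_0$ or throughout $\mathcal E_1$. Equation (\ref{low}) therefore gives
\[
S_r(t)-S_r^0\ge C'\exp\left\{-\left[2\zeta+\frac{(\lambda-\zeta)^2}{2\alpha^2}\right]t-C\sqrt t\right\}.
\]
The infimum of the square bracket over $0<\zeta<\lambda$ is $\Lambda$. This proves Eq.~(\ref{rate}).

\section*{Appendix C: The weak-noise expansion}

All estimates below have the uniformity stated in Result 3.

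\medskip\noindent{\it (1) Smoothness.} Let $\bar\mu=A\int_0^\infty e^{-\lambda s}h(t-s)ds$, plus the rigid shift. The variable $y=(x-\bar\mu)/\ep$ has density $f(y)=\langle\Nn(y-\hat m;\hat v)\rangle$, where
\begin{align*}
\hat m_i&=A\int_0^\infty h_i(t-s)e^{-\lambda s}\,\frac{e^{\ep\hat\alpha B_i(s)}-1}{\ep}\,ds,\\
\hat v_{ij}&=\hat\beta^2C^A_{ij}\int_0^\infty e^{-2\lambda s+\ep\hat\alpha[B_i(s)+B_j(s)]}ds.
\end{align*}
Their derivatives of order at most $k$ in $(\ep,\theta)$ are bounded by
\[
C\int_0^\infty(1+s+|B(s)|)^{k+1}e^{-\lambda s+C|\ep||B(s)|}ds.
\]
By Minkowski's inequality, any prescribed moment of this integral is bounded for small $|\ep|$. Invertibility of $C^A$ gives $\|\hat v^{-1}\|\le C\exp(C\sup_{s\le1}|B(s)|)$, which has all moments.

Each derivative of $\Nn(y-\hat m;\hat v)$ is this density times a polynomial in these quantities and $y-\hat m$. Use also $1+|y|\le(1+|\hat m|)(1+|y-\hat m|)$. It follows that any given derivative of $f$ in $(\ep,\theta,y)$ is bounded by any given inverse power of $1+|y|$, for sufficiently small $|\ep|$.

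\medskip\noindent{\it (2) Taylor coefficients.} At $\ep=0$, $\hat v$ is deterministic and $\hat m$ is a centered Gaussian. Thus $f$ is a Gaussian $\varphi$ whose covariance is bounded above and below.

The $\ep$-derivatives of $\hat m$ and $\hat v$ at zero are time integrals of polynomials in $B$. Apply Gaussian integration by parts to the characteristic function $\langle e^{ik\cdot\hat m-k^T\hat vk/2}\rangle$. This shows that the $j$th Taylor coefficient of $f$ is $P_j\varphi$, where $P_j$ is a polynomial whose degree is bounded in terms of $j$. The first derivatives of $\hat m$ and $\hat v$ are quadratic and linear in $B$, respectively, so $\deg P_1\le3$.

The polynomial $P_j$ is determined by finitely many moments of $P_j\varphi$, which are Taylor coefficients of the moments of $y$. Its coefficients and their $\theta$-derivatives are therefore bounded by step (1). They can be computed from the triangular moment equations. The substitution $B\to-B$ gives $f_{-\ep}(y)=f_\ep(-y)$, so $P_j$ has parity $(-1)^j$.

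\medskip\noindent{\it (3) Functionals.} Put $D_\theta=\ep\partial_\theta-(\partial_\theta\bar\mu)\cdot\nabla_y$ and $\Psi_r(z)=(z-z^r)/(r-1)$. Then
\[
\frac{\ep^2g_{\theta\theta'}}q=\int\frac{D_\theta f\,D_{\theta'}f}{f}\,dy,\qquad S_r(f)=\int\Psi_r(f)\,dy.
\]
For bounded $z$ and each $j\ge0$, $|z^j\Psi_r^{(j)}(z)|\le Cz(1+|\ln z|)$ uniformly in $1\le r\le2$.

Fix $n$, put $L=4n+4$, and let $\mathcal D=\{\varphi\ge\ep^L\}$. On $\mathcal D$ we have $|y|^2=O(\ln(1/\ep))$. Taylor's formula carried to order $l+L$ gives there, for any fixed $l$,
\begin{equation}
f/\varphi=1+\sum_{j=1}^l\ep^jP_j+O\big(\ep^{l+1}(1+|y|)^C\big).
\label{ratio}
\end{equation}
A corresponding polynomial expansion holds for $D_\theta f/\varphi$. In particular $f/\varphi\to1$ uniformly on $\mathcal D$. Both integrands may thus be expanded on $\mathcal D$ to order $n$, with integrated remainder $O(\ep^{n+1})$.

Each coefficient is bounded by a polynomial times $\varphi$. Extending its integral to all $y$ costs $O(\ep^{L/2})$. Integrating Eq.~(\ref{ratio}) with $l=2n+1$, and using $\int P_j\varphi=0$, also gives
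\[
\pi_\ep:=\int_{\mathcal D^c}f\,dy=O(\ep^{2n+2}).
\]
Since $|\Psi_r(f)|\le Cf^{3/4}$, the entropy tail is at most $C\pi_\ep^{1/2}(\int f^{1/2})^{1/2}=O(\ep^{n+1})$.

The ratio $D_\theta f/f$ is the conditional mean, given $y$, of $D_\theta\ln\Nn(y-\hat m;\hat v)$. The latter has a bounded fourth moment by step (1). The Jensen and Cauchy-Schwarz inequalities therefore bound the Fisher tail by $C\pi_\ep^{1/2}=O(\ep^{n+1})$.

Both functionals thus have expansions to all orders, with Gaussian integrals as coefficients. Odd orders vanish by parity. Finally, $R_r(p)=N\ln\ep+R_r(f)$, and $R_r(f)$ is a smooth function of $r$ and $S_r(f)$, because $\int f^r$ is bounded below. This proves Eqs.~(\ref{allR}) and (\ref{allG}).

\medskip\noindent{\it (4) The lowest orders.} Let $\varphi_\ep$ be the Gaussian with the exact mean and covariance of $y$. In the sense of step (3), $f/\varphi_\ep=1+\ep P+O(\ep^2)$. Here $P$ has degree at most 3 and is orthogonal to all quadratics under $\varphi$. Matching third moments gives
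\[
\ep P=\frac16\sum\gamma_{ijk}H_{ijk}+O(\ep^2),
\]
where $H_{ijk}$ are the third Hermite polynomials in the standardized variable. Hence
\[
R_1(\varphi_\ep)-R_1(f)=\int f\ln\frac f{\varphi_\ep}
=\frac{\ep^2}2\int P^2\varphi+O(\ep^3)=\frac{\gamma^2}{12}+O(\ep^3).
\]
Parity improves the last error to $O(\ep^4)$. The difference $R_r(\varphi_\ep)-R_r(f)$ vanishes at $\ep=0$, and its $\ep^2$ coefficient is uniformly Lipschitz in $r$. This proves Eq.~(\ref{Rlow}).

For the score $s_\theta=\partial_\theta\ln p$, step (3) gives, in $L^2(f)$,
\[
s_\theta=-\ep^{-1}\partial_\theta\bar\mu\cdot\nabla\ln\varphi
+\partial_\theta\ln\varphi-\partial_\theta\bar\mu\cdot\nabla P_1+O(\ep).
\]
The displayed terms have degree at most 2. Replacing both scores by their orthogonal projections on quadratic polynomials therefore changes $E[s_\theta s_{\theta'}]$ by $O(\ep^2)$.

With $z=V^{-1/2}(x-\mu)$, this space is spanned by three mutually orthogonal groups: the constant, the $z_i$, and $Q_{ij}=z_iz_j-\delta_{ij}-\sum_k\gamma_{ijk}z_k$. For a fixed polynomial $F$, $E[s_\theta F]=\partial_\theta E[F]$. Therefore
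\begin{gather*}
E[s_\theta]=0,\qquad E[s_\theta z]=V^{-1/2}\partial_\theta\mu,\\
E[s_\theta Q]=V^{-1/2}U_\theta V^{-1/2}=O(1).
\end{gather*}
By parity in $\ep$, $E[Q_{ij}Q_{kl}]=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+O(\ep^2)$. Adding the linear and quadratic contributions gives Eq.~(\ref{Glow}).

\end{document}
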